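# Exact stability band of branched patterns in anisotropic systems with arbitrarily weak modulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaoui *et al.* found numerically that stable branched stripes appear in anisotropic systems when the natural wavenumber is modulated along the stripes with more than a critical amplitude. For the generic amplitude equation of these systems we prove that no critical amplitude is needed. For every nonzero modulation and sufficiently large control parameter, a continuum of branched patterns is stable and coexists with stable straight stripes. The stability holds in the whole plane, against perturbations of all wavelengths. In this limit we determine the edge of the band exactly. It is given by a theta function and is set by a zig-zag mode of the defect rows.

## I. Introduction

Stripes form in convecting fluids, in liquid crystals and on compressed elastic films. Near onset their behavior depends mainly on symmetry and is captured by amplitude equations [1]. A classical prediction of these equations is the Eckhaus band, an explicit interval of wavenumbers in which stripes are stable at one and the same parameter set [2].

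Kaoui *et al.* [3] studied anisotropic systems whose natural wavenumber varies along the stripes with amplitude $M$. They showed that the neutral curve splits into two wells at a critical value $M_c$, and they attributed the emergence of branched stripes to this splitting. Their simulations for $M>M_c$ produced stable patterns with different numbers of branching points, coexisting with each other and with straight stripes. Branched wrinkles have also been studied in experiments and in film-on-substrate models [4,5]. To our knowledge the coexistence has not been proved, and the band of stable branched patterns has not been determined.

Branching points are Ginzburg–Landau vortices. In bounded domains, vortices with small cores are governed by a renormalized energy [6], whose nondegenerate minima give rise to solutions [7]. Many stable vortex states coexist in a uniform magnetic field [8], and under Dirichlet conditions stability passes from the field equation to the point vortices [9]. In the whole plane, stability has been analyzed for point-vortex lattices by means of elliptic functions [10], and for Abrikosov lattices near the upper critical field [11]. The present problem requires the passage from point defects back to the field, uniformly in the size of the system.

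In this paper we carry out this passage and solve the resulting point-defect problem exactly. This extends the results of Ref. [3] in three ways.

1. The coexistence is proved, for a continuum of branched patterns and in an unbounded system.
2. It occurs for every $M>0$, so that two wells in the neutral curve are not necessary.
3. At large control parameter, the stability boundary of patterns with straight defect rows is obtained in closed form.

## II. Model and generic amplitude equation

The amplitude equation of Ref. [3], in which $\xi_x^2=4\hat q_0^2$, can be written as

$$\partial_tA=\varepsilon A+\xi_x^2\,[\partial_x-iM\cos(k_my)]^2A+\xi_y^2\partial_y^2A-g|A|^2A. \tag{1}$$

We measure $t$, $x$, $y$ and $A$ in units of $(\xi_yk_m)^{-2}$, $\xi_x/(\xi_yk_m)$, $1/k_m$ and $\sqrt{\varepsilon/g}$, and shift $y$ by a quarter period. Then

$$\partial_tA=D^2A+\mu(1-|A|^2)A,\qquad D=\nabla-ia,\qquad a=(-b\sin y,\,0), \tag{2}$$

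with

$$b=\frac{\xi_xM}{\xi_yk_m},\qquad \mu=\frac{\varepsilon}{\xi_y^2k_m^2}.$$

Large $\mu$ is compatible with small $\varepsilon$ when the modulation is slow. The value $M_c\simeq0.0459$ reported in Ref. [3] corresponds to $b\simeq0.918$.

We identify points and vectors with complex numbers, $z=x+iy$. We write $\langle u,v\rangle=\mathrm{Re}(\bar uv)$, $\rho=|A|$ and $\omega=\operatorname{curl}a=b\cos y$. The size of a defect core is $\delta=\mu^{-1/2}$.

Equation (2) is the gradient flow of

$$\mathcal F=\int\Big[\tfrac12|DA|^2+\tfrac\mu4(1-\rho^2)^2\Big].$$

A small perturbation of a stationary solution obeys $\partial_t\varphi=-\mathcal L\varphi$, where

$$\mathcal L\varphi=-D^2\varphi-\mu(1-\rho^2)\varphi+2\mu\langle A,\varphi\rangle A .$$

The associated quadratic form is

$$\mathcal Q(\varphi)=\int e(\varphi),\qquad e(\varphi)=|D\varphi|^2-\mu(1-\rho^2)|\varphi|^2+2\mu\langle A,\varphi\rangle^2 .$$

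We call a periodic pattern **stable** if two conditions hold.

- $\mathcal Q\ge0$ on $H^1(\mathbb R^2)$, so that no perturbation of any wave vector grows.
- On every periodic box commensurate with the pattern, $\mathcal Q\ge0$ with equality only on the span of $iA$ and $\partial_xA$.

The second condition implies that on each such box all nearby solutions converge exponentially to the pattern, up to a phase and a shift in $x$ [12]. We call the pattern **unstable** if $\mathcal Q(\varphi)<0$ for some compactly supported $\varphi$.

For a stationary solution, the current $S=\langle iA,DA\rangle$ is divergence free and $\frac12\Delta\rho^2=|DA|^2-\mu(1-\rho^2)\rho^2$. Where $A\ne0$, put $\varphi=Aw$ with $w=w_1+iw_2$. The two identities then give the splitting (cf. Ref. [13])

$$e(\varphi)=q(w)+\operatorname{div}\Theta, \tag{3}$$

$$q(w)=\rho^2|\nabla w|^2+4w_1S\cdot\nabla w_2+2\mu\rho^4w_1^2,\qquad \Theta=\rho|w|^2\nabla\rho-2w_1w_2S .$$

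## III. Results and discussion

Straight stripes $A=\rho(y)e^{iQx}$ satisfy

$$-\rho''+(Q+b\sin y)^2\rho=\mu(1-\rho^2)\rho.$$

Let $K=(|Q|+b)^2<\mu$. The constants $\sqrt{1-K/\mu}$ and $1$ are a sub- and a supersolution, so a periodic solution lies between them. The form $q$ is pointwise positive definite if $2|S/\rho^2|^2<\mu\rho^2$. Since $|S/\rho^2|^2\le K$ and $\mu\rho^2\ge\mu-K$, **the stripes are stable whenever**

$$\mu>3(|Q|+b)^2. \tag{4}$$

For $b=0$ this is the Eckhaus band.

The branched patterns have their defects on a rectangular lattice. Choose a spacing $\ell>0$ along the rows, and a row distance $h=n\pi$ with $n$ an odd positive integer. Set

$$\Lambda=\{R=j\ell+imh:\ j,m\in\mathbb Z\},\qquad d_R=(-1)^m .$$

For $n=1$ the pattern has the same period in $y$ as the modulation. We impose the following symmetries of Eq. (2):

$$A(z+\ell)=-A(z),\qquad A(z+ih)=\overline{A(z)},\qquad A(-z)=-A(z). \tag{5}$$

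With $\theta_3(s)=\sum_{j\in\mathbb Z}s^{j^2}$, define

$$\boxed{\;b_*(\ell,n)=\frac{1}{2n^2}\,\theta_3^4\big(e^{-\ell/n}\big)=\frac{\pi^2}{2\ell^2}\,\theta_3^4\big(e^{-n\pi^2/\ell}\big).\;} \tag{6}$$

The two expressions agree by Jacobi's transformation.

**Theorem.** *Let $b,\ell>0$ and $b\neq b_*(\ell,n)$. There is $\mu_0$ such that, for $\mu>\mu_0$, Eq. (2) has a stationary solution with the symmetries (5) and the following properties.*

*(i) Its zeros are exactly the points $R\in\Lambda$. They are simple and have topological charge $d_R$.*

*(ii) It is stable if $b>b_*$.*

*(iii) It is unstable if $b<b_*$.*

*For fixed $n$, one value of $\mu_0$ serves for any compact set of such pairs $(b,\ell)$.*

The solution is constructed in Appendix A. Its stability is decided by the energy needed to displace the defects. For displacements $X_R\in\mathbb C$, only finitely many of them nonzero, let

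$$\mathcal W(X)=2\pi\,\mathrm{Re}\Big[\lambda\sum_RX_R^2-\sum_{R\ne R'}\frac{d_Rd_{R'}X_RX_{R'}}{(R-R')^2}\Big]+2\pi b\sum_R(\mathrm{Im}\,X_R)^2, \tag{7}$$

$$\|X\|^2=\sum_{\text{neighbors }R,R'}|X_R-X_{R'}|^2+\sum_R(\mathrm{Im}\,X_R)^2 .$$

Here $\lambda=\frac12\wp(\ell/2)$, and $\wp$ is the Weierstrass function of $\Lambda$. The bracket in Eq. (7) comes from the logarithmic interaction of the defects. The last term is their pinning by the modulation, which acts only along $y$. Appendix B proves the following.

**Proposition.** *If $\mathcal W\ge c\|X\|^2$ with $c>0$, the pattern is stable for large $\mu$. If $\mathcal W$ takes a negative value, the pattern is unstable for large $\mu$.*

To analyze $\mathcal W$, introduce

$$F(p)=\sum_{R\ne0}\frac{e^{ip\cdot R}}{R^2},\qquad \sigma(p)=\lambda-F(p)=\alpha(p)+i\beta(p),\qquad p_0=(0,\pi/h).$$

The series converges in $L^2$ of the Brillouin zone. We have $d_Rd_{R'}=e^{ip_0\cdot(R-R')}$. Hence, at the Bloch vector $p-p_0$, the form $\mathcal W/2\pi$ acts on the Fourier transforms of $(\mathrm{Re}\,X,\mathrm{Im}\,X)$ through the matrix

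$$\begin{pmatrix}\alpha&-\beta\\-\beta&b-\alpha\end{pmatrix}. \tag{8}$$

Let $\Gamma$ be the reciprocal lattice. Appendix C shows that $\sigma$ is continuous off $\Gamma$ and that

$$\alpha^2+\beta^2\le b_*\alpha,\qquad \alpha\ge c\,\mathrm{dist}(p-p_0,\Gamma)^2,\qquad \sigma(\pi/\ell,0)=b_* . \tag{9}$$

Suppose $b>b'>b_*$. The first inequality in (9) gives $\alpha\le b_*$ and

$$\alpha-\frac{\beta^2}{b'-\alpha}\ \ge\ \alpha\,\frac{b'-b_*}{b'} .$$

The matrix (8) is therefore bounded below by $\mathrm{diag}\big(\alpha(b'-b_*)/b',\ b-b'\big)$. By the second inequality and Plancherel's theorem, $\mathcal W\ge c\|X\|^2$.

If $b<b_*$, the entry $b-\alpha$ is negative near $p=(\pi/\ell,0)$. A wave packet of the displacement $X_R=i(-1)^{j+m}$ then makes $\mathcal W$ negative. With the Proposition, this proves (ii) and (iii). ∎

The first consequence is **coexistence without a threshold**. As $\ell$ increases, $b_*$ decreases strictly from $\infty$ to $1/(2n^2)$. Given any $b>0$, choose an odd $n$ with $2bn^2>1$ and define $\ell_*$ by

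$$\theta_3^4\big(e^{-\ell_*/n}\big)=2bn^2. \tag{10}$$

Take any compact interval in $(\ell_*,\infty)$. For all sufficiently large $\mu$, every branched pattern with $\ell$ in this interval is stable. At the same parameters, so is every straight stripe pattern satisfying (4).

For patterns with the period of the modulation, $n=1$, the band is nonempty exactly when

$$M>\frac{\xi_yk_m}{2\xi_x}. \tag{11}$$

For the parameters at which Ref. [3] finds $M_c\simeq0.0459$, this reads $M>0.025$. A weaker modulation is too weak to hold neighboring rows of opposite charge apart, but it can hold rows that lie several periods from each other.

The second consequence is an **explicit count of coexisting states**. Consider a periodic box of length $L_x$ that spans one modulation period, and let $b>1/2$. For large $\mu$, every even $N$ with $0<N<L_x/\ell_*$ gives a stable pattern with $N$ pairs of branching points. Since $\mu_0$ is uniform in $\ell$, the number of stable states grows at least linearly with $L_x$ at fixed parameters.

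For $2bn^2\gg1$, Eq. (6) gives $\ell_*\simeq\pi/\sqrt{2b}$, or $\pi\sqrt{\xi_x/(2M\xi_yk_m)}$ in the units of Eq. (1). The modulation and box of Fig. 1 in Ref. [3] correspond to $b=4$ and $L_x=4\pi$, so that $L_x/\ell_*\simeq11.3$.

At the edge of the band, the critical mode displaces successive defects of a row in opposite directions along $y$. This is the zig-zag geometry reported in Ref. [3] at high defect density.

The sinusoidal shape of the modulation is not essential. The proofs apply to any smooth odd profile $a=(a_1(y),0)$ with $a_1(y+h)=-a_1(y)$ and $\int_0^ha_1\,dy<0$. One sets $b=-a_1'(0)$ and $n=h/\pi$ in Eq. (6). The stability boundary thus depends on the profile only through its slope at the defect rows.

## IV. Conclusions

In the generic amplitude equation of modulated anisotropic systems, stable branched patterns coexist with each other and with straight stripes for every nonzero modulation. At large control parameter, Eq. (6) is the exact stability boundary of the patterns with straight, aligned defect rows. It predicts that the largest stable defect density in such a row grows as $\sqrt{Mk_m}$ for strong modulation, which could be tested in wrinkling or electroconvection.

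The theorem gives no numerical value for $\mu_0$ and does not cover the immediate vicinity of the neutral curve. In the infinite plane we have proved linear stability. Nonlinear stability is proved on periodic boxes of arbitrary size. The stability of fully developed zig-zag and cascade arrangements remains open.

## Appendix A: Branched solutions

We use three known facts about the equation $-\Delta U=(1-|U|^2)U$ in $\mathbb R^2$.

- **(F1)** [14] If $\int(1-|U|^2)^2<\infty$, then $|U|\to1$ at infinity and the integral equals $2\pi d^2$, where $d$ is the degree at infinity. If $d=0$, then $U$ is constant.
- **(F2)** [15] If moreover $d=\pm1$, then $U$ is the radial vortex $V$, up to translation, phase and conjugation. The vortex has a single, simple zero, and $|\nabla V|^2$ and $1-|V|^2$ are $O(|z|^{-2})$.
- **(F3)** [16] On the space where $\int[|\nabla\eta|^2+(1-|V|^2)|\eta|^2+\langle V,\eta\rangle^2]<\infty$, the second variation at $V$ is nonnegative. It vanishes only on the real span of $\partial_xV$ and $\partial_yV$.

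Let $\Omega=(-\ell/2,\ell/2)\times(-h/2,h/2)$ and $r_0=\min(\ell,h)/4$, and let $B_r$ be the disc of radius $r$ about $0$. Constants $c,C>0$ do not depend on $\delta$. All arguments below also apply to sequences in which $(b,\ell)$ converges, which gives the uniformity stated in the Theorem.

Let $A$ minimize the energy $\mathcal F_\Omega$ of one cell among functions satisfying (5). A minimizer exists by the direct method, and truncation gives $\rho\le1$. The relations (5) describe invariance under a finite group of isometries that preserve $\mathcal F$ on the torus of periods $2\ell$ and $2h$. Hence $A$ is a smooth stationary solution of Eq. (2). Rescaled elliptic estimates give $|\nabla^kA|\le C_k\delta^{-k}$.

Define

$$\Phi(z)=\sum_{j\in\mathbb Z}\frac{\pi/h}{\sinh[\pi(z-j\ell)/h]} .$$

This function is odd, $\ell$-periodic and $ih$-antiperiodic, and it has simple poles with residues $d_R$. It vanishes at $\ell/2$, so Liouville's theorem gives $\Phi^2=\wp-\wp(\ell/2)$. Therefore

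$$\Phi(z)=\frac1z-\lambda z+O(z^3). \tag{A1}$$

**Lemma A.** *As $\delta\to0$, the following hold along subsequences.*

*(a) $\|1-\rho^2\|_{L^2(\Omega)}\le C\delta$ and $\|\nabla A\|^2_{L^2(\Omega)}\le C|\log\delta|$.*

*(b) The supremum of $1-\rho+\delta|\nabla A|$ over $\Omega\setminus B_{T\delta}$ tends to zero as $T\to\infty$ and $\delta\to0$.*

*(c) $A(\delta z)$ converges in $C^2_{\rm loc}$ to $V$ times a constant phase.*

*(d) $A\to e^{i\theta}$ in $C^2_{\rm loc}$ off $\Lambda$, where $\theta_y+i\theta_x=\Phi$. Moreover $S+a\to\nabla\theta$ in $L^1_{\rm loc}(\mathbb R^2)$.*

Statements (b) and (c) imply part (i) of the Theorem.

*Proof of (a).* The function $\sin(\pi x/\ell)+i\cos(\pi x/\ell)\sin(\pi y/h)$ satisfies (5) and vanishes only on $\Lambda$. Near $0$, interpolate it linearly to $z$, using a radial cutoff. Then normalize it to modulus one, multiply by $\min(1,|z|/\delta)$, and extend by symmetry. This trial function shows that

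$$\mathcal F_\Omega(A)\le\pi\log(1/\delta)+C.$$

Since $A$ is odd, it has mean zero on each circle $|z|=r\le r_0$. Wirtinger's inequality gives $\oint|\nabla A|^2\ge\oint\rho^2/r^2$. Thus

$$\mathcal E=\int_\Omega|\nabla A|^2-\int_{\delta<|z|<r_0}\frac{\rho^2}{|z|^2}+\mu\int_\Omega(1-\rho^2)^2$$

is a sum of nonnegative contributions. By the Cauchy–Schwarz inequality and $|a|\le C|z|$,

$$\int_{\delta<|z|<r_0}\frac{\rho^2}{|z|^2}\ge2\pi\log\frac{r_0}\delta-C\mathcal E^{1/2},\qquad \Big|\int_\Omega a\cdot\langle iA,\nabla A\rangle\Big|\le C(1+\mathcal E)^{1/2}.$$

It follows that $\mathcal F_\Omega\ge\pi\log(1/\delta)+\mathcal E/4-C(1+\mathcal E)^{1/2}$, and so $\mathcal E\le C$. This proves (a). It also bounds the Dirichlet energy in $B_\delta$ and in $\Omega\setminus B_{r_0}$, and gives

$$\int_{r<|z|<r'}|\nabla A|^2\le C+2\pi\log(r'/r),\qquad \delta\le r<r'\le r_0. \tag{A2}$$

*Proof of (b).* Rescale by $\delta$ around any points $z_\delta\in\Omega$ with $|z_\delta|/\delta\to\infty$. By (a) and (A2), every limit is an entire solution with finite potential and Dirichlet energies. Its degree is therefore zero, and by (F1) it is a constant of modulus one.

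*Proof of (c).* Rescaling around $0$ gives a limit $U$ with $U(0)=0$, finite potential energy, and $\int_{B_T}|\nabla U|^2\le2\pi\log T+C$. The zero excludes $d=0$, and the energy bound excludes $|d|\ge2$. By (F2), $U$ is $V$ or $\bar V$, up to a phase. We determine the sign of $d$ below.

*Proof of (d).* Away from $\Lambda$ we use the bootstrap of Ref. [6]. Write locally $A=\rho e^{i\theta_\delta}$ and $v=\mu(1-\rho)$. Then

$$\operatorname{div}[\rho^2(\nabla\theta_\delta-a)]=0,\qquad -\delta^2\Delta v+\rho(1+\rho)v=\rho|\nabla\theta_\delta-a|^2 .$$

The energy is locally bounded and $\rho\to1$ uniformly, so the first equation bounds $\nabla\theta_\delta$ locally in every $L^p$. The second then bounds $v$, and hence $\Delta\rho$, in $L^p$. Schauder estimates now bound $\theta_\delta$ in $C^{2,1/2}$. The maximum principle, applied to the second equation and to its derivative, bounds $v$ and $\nabla v$. Thus $A$ is locally bounded in $C^{2,1/2}$.

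The limiting phase $\theta$ is harmonic because $\operatorname{div}a=0$. By (A2), the holomorphic function $\theta_y+i\theta_x$ has at most simple poles. Its residue at $0$ is $d$, since the flux of $S$ through any circle vanishes. By (5) it is $\ell$-periodic and $ih$-antiperiodic, so it equals $d\,\Phi$. Summing (A2) over dyadic annuli gives $\int_{B_r}|\nabla A|\le Cr$ for $r\ge\delta$, which yields the $L^1$ convergence.

Finally, $\bar A$ also satisfies (5), and

$$0\ge\mathcal F_\Omega(A)-\mathcal F_\Omega(\bar A)=-2\int_\Omega a\cdot\langle iA,\nabla A\rangle\ \longrightarrow\ -2\int_\Omega a\cdot\nabla\theta .$$

For $0<|y|<h$ one has $\int_{-\ell/2}^{\ell/2}\theta_x\,dx=-\pi d\,\mathrm{sgn}\,y$. Therefore $\int_\Omega a\cdot\nabla\theta=2\pi bd$, and $d=+1$. ∎

## Appendix B: Second variation

Here we prove the Proposition. The symbol $o(1)$ refers to $\delta\to0$ and is uniform in the perturbation. All cells are equivalent under (5), so estimates in $\Omega$ hold in every cell.

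**1. Decomposition.** Let $\varphi$ be smooth and compactly supported, and put $t_1=\partial_xA$, $t_2=\partial_yA$. Choose a smooth lattice partition of unity $\chi(z-R)\ge0$, with $\chi$ compactly supported and equal to $1$ on $B_{r_0}$. Write

$$\varphi=\varphi_X+\eta,\qquad \varphi_X=X_1t_1+X_2t_2,\qquad X_1+iX_2=X(z)=\sum_RX_R\,\chi(z-R).$$

The numbers $X_R$ are fixed by

$$\int_{R+B_\delta}\langle\eta,t_k\rangle=0,\qquad k=1,2. \tag{B1}$$

They are uniquely determined, since the Gram matrix of $t_1,t_2$ converges to an invertible one by Lemma A(c). The squared suprema of $\nabla X$, $\nabla^2X$ and $X_2$ over the cells sum to at most $C\|X\|^2$.

**2. The remainder.** Put $w=\eta/A$. By Eq. (3), $\mathcal Q(\eta)$ is the sum over cells of

$$\mathcal Q_\Omega(\eta)=\int_{B_\delta}e(\eta)-\oint_{\partial B_\delta}\Theta\cdot\nu+\int_{\Omega\setminus B_\delta}q(w),$$

where $\nu$ is the outward normal. This form is unchanged when a real multiple of $iA$ is added to $\eta$. Indeed $q$ is unchanged, and since $\mathcal L(iA)=0$, the change of the first integral is a boundary term that cancels the change of the second. Condition (B1) is also unchanged, because $A$ is odd and $t_k$ is even.

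Let $\tau$ be the mean of $w_2$ over $B_{2\delta}\setminus B_\delta$, and let $\eta_0=\eta-i\tau A$. Define

$$\mathcal N_\Omega=\int_{B_{2\delta}}\big(|\nabla\eta_0|^2+\mu|\eta_0|^2\big)+\int_{\Omega\setminus B_\delta}\big(|\nabla w|^2+\mu w_1^2\big),$$

and let $\mathcal N$ be the sum of these quantities over all cells.

**Lemma B.** *Under (B1) and for small $\delta$,*

$$\mathcal Q_\Omega\ge c\,\mathcal N_\Omega,\qquad \mathcal Q_\Omega\ge\int_{\Omega\setminus B_{\sqrt\delta}}|\nabla w_2|^2-o(1)\,\mathcal N_\Omega. \tag{B2}$$

*Proof.* Let $\mathcal Q_V$ be the form $\mathcal Q_\Omega$ with $A=V$, $a=0$, $\delta=1$ and $\Omega=\mathbb R^2$, on functions with finite $\mathcal N_{\mathbb R^2}$. We first show that $\mathcal Q_V\ge0$, with kernel spanned by $iV$, $\partial_xV$ and $\partial_yV$.

By rotational symmetry, the angular mean of $w$ and the remaining part are orthogonal for $\mathcal Q_V$.

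- For the mean, $\mathcal Q_V=\int(|V|^2|\nabla w|^2+2|V|^4w_1^2)$. The boundary term at the origin vanishes along a sequence of radii, because $\eta/|z|$ is locally in $L^2$ for this component. The integral is zero only for $\eta\in\mathbb R\,iV$.
- For the remaining part, Wirtinger's inequality gives $\int_{|z|>1}|w|^2/|z|^2<\infty$. Hence $\eta$ lies in the space of (F3), and the boundary term at infinity vanishes along a sequence of radii. So (F3) applies.

Now take any sequence $\delta\to0$ with $\tau=0$ and $\mathcal N_\Omega=1$. After rescaling by $\delta$ and removing a constant phase, a subsequence of $\eta$ converges weakly in $H^1_{\rm loc}$ to some $\eta_\infty$ with finite $\mathcal N_{\mathbb R^2}$. The limit inherits (B1) and $\tau=0$. Split $\mathcal Q_\Omega=\mathcal P+\mathcal K$, where

$$\mathcal P=\int_{B_\delta}|\nabla\eta|^2+\int_{\Omega\setminus B_\delta}\big(\rho^2|\nabla w|^2+2\mu\rho^4w_1^2\big).$$

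The part $\mathcal K$ converges to the corresponding part of $\mathcal Q_V(\eta_\infty)$. On bounded rescaled sets this follows from compact embedding. Outside $B_{T\delta}$ the only term is $4w_1S\cdot\nabla w_2$, whose integral is at most $C\sup\delta|S|$, and this is small by Lemma A(b).

Weak lower semicontinuity of $\mathcal P$ on bounded rescaled sets now gives

$$\liminf\Big[\mathcal Q_\Omega-\int_{\Omega\setminus B_{\sqrt\delta}}\rho^2|\nabla w_2|^2\Big]\ge\mathcal Q_V(\eta_\infty)\ge0 .$$

Since $\rho\to1$ uniformly outside $B_{\sqrt\delta}$, the second inequality in (B2) follows.

If the first inequality failed, there would be such a sequence with $\limsup\mathcal Q_\Omega\le0$. Then $\eta_\infty$ lies in the kernel of $\mathcal Q_V$, and (B1) together with $\tau=0$ forces $\eta_\infty=0$. Hence $\mathcal K\to0$, and therefore $\mathcal P\to0$. This contradicts $1=\mathcal N_\Omega\le C\big(\mathcal P+\mu\int_{B_{2\delta}}|\eta|^2\big)$. ∎

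We separate the phase part of $\eta$ as follows. In each cell set $\psi=\tau+\zeta(|z|/\delta)(w_2-\tau)$, where $\zeta$ is smooth, equal to $0$ on $[0,1]$ and equal to $1$ on $[2,\infty)$. Then $\psi$ is smooth and compactly supported, and

$$\|\nabla\psi\|_{L^2}^2\le C\mathcal N,\qquad \|\eta-iA\psi\|_{L^2}^2\le C\delta^2\mathcal N. \tag{B3}$$

**3. The displacement part.** Differentiating the stationary equation gives $\mathcal Lt_1=0$ and $\mathcal Lt_2=2i\omega D_1A$. Consequently

$$\mathcal L\varphi_X=2i\omega X_2D_1A-\sum_k\big(2\nabla X_k\cdot Dt_k+t_k\Delta X_k\big). \tag{B4}$$

Put $J=\langle Dt_1,t_2\rangle-\langle t_1,Dt_2\rangle$, so that $\operatorname{div}J=\langle t_1,\mathcal Lt_2\rangle$. Integration by parts yields

$$\mathcal Q(\varphi_X)=\int\Big[\sum_{k,l}\langle t_k,t_l\rangle\nabla X_k\cdot\nabla X_l-2X_2\,J\cdot\nabla X_1+X_2^2\langle t_2,\mathcal Lt_2\rangle\Big]. \tag{B5}$$

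The commutator $[D_1,D_2]=-i\omega$ gives

$$\langle t_2,\mathcal Lt_2\rangle=\omega\operatorname{curl}(S+a)-\omega^2(1-\rho^2).$$

Only $\nabla X$ and $X_2$ occur in (B5), and $\nabla X$ vanishes near the defects. In the last term, move the curl onto $\omega X_2^2$. Lemma A(a,d), applied cell by cell, then gives

$$\mathcal Q(\varphi_X)=\mathcal Q_0(X)+o(1)\|X\|^2, \tag{B6}$$

with $\mathcal Q_0$ independent of $\delta$.

To evaluate $\mathcal Q_0$, fix $X$ and pass to the limit in $\int\langle\varphi_X,\mathcal L\varphi_X\rangle$ using (B4). Off the lattice, $\varphi_X\to ie^{i\theta}\psi_X$, where $\psi_X=X\cdot\nabla\theta=\mathrm{Im}(X\Phi)$. In the sense of distributions, $\langle t_1,\mathcal Lt_2\rangle=\omega a_1\partial_x\rho^2$ tends to zero. Likewise $\langle t_2,\mathcal Lt_2\rangle$ tends to point masses $2\pi\omega(R)d_R=2\pi b$ on $\Lambda$. Thus

$$\mathcal Q_0(X)=-\int_{\mathbb R^2\setminus\Lambda}\psi_X\Delta\psi_X+2\pi b\sum_R(\mathrm{Im}\,X_R)^2. \tag{B7}$$

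The integrand vanishes near $\Lambda$, where $\psi_X$ is harmonic.

**4. The mixed term.** By (B3), (B4) and Lemma A(a,d),

$$|\mathcal Q(\varphi_X,\eta-iA\psi)|\le C\delta|\log\delta|^{1/2}\,\|X\|\,\mathcal N^{1/2}.$$

For the phase part, let $S'[\varphi]=\langle iA,D\varphi\rangle+\langle i\varphi,DA\rangle$ be the linearized current. It satisfies $\langle\mathcal L\varphi,iA\rangle=-\operatorname{div}S'[\varphi]$.

Write $\tilde S=S+a$ and $\nabla^\perp=(-\partial_y,\partial_x)$, and let $\mathbf e_x$ be the unit vector along $x$. From $\operatorname{div}S=0$ we obtain

$$S'[t_1]=\nabla^\perp\tilde S_2,\qquad S'[t_2]=-\nabla^\perp\tilde S_1+\omega(1-\rho^2)\mathbf e_x .$$

The field $\nabla^\perp(X_1\tilde S_2-X_2\tilde S_1)$ is orthogonal to gradients. Subtracting it from $S'[\varphi_X]$ gives $\mathcal Q(\varphi_X,iA\psi)=\int Y_\delta\cdot\nabla\psi$, with

$$Y_\delta=\sum_k\langle iA,t_k\rangle\nabla X_k-\tilde S_2\nabla^\perp X_1+\tilde S_1\nabla^\perp X_2+\omega X_2(1-\rho^2)\mathbf e_x .$$

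By Lemma A, $\|Y_\delta-Y\|_{L^2}=o(1)\|X\|$, where

$$Y=\theta_x\nabla X_1+\theta_y\nabla X_2-\theta_y\nabla^\perp X_1+\theta_x\nabla^\perp X_2,\qquad \|Y\|_{L^2}\le C\|X\| .$$

Now define

$$P=\sum_R\frac{d_RX_R}{z-R},\qquad G=X\Phi-P,\qquad f=\mathrm{Im}\,G .$$

The function $G$ is smooth and decays like $1/z$. It is holomorphic in the discs $R+B_{r_0}$ and outside a compact set. The Cauchy–Riemann equations for $\Phi$ and $P$ give $Y=\nabla f-\nabla^\perp\mathrm{Re}\,G$. This is an orthogonal decomposition, so $\|\nabla f\|_{L^2}\le C\|X\|$ and

$$\mathcal Q(\varphi_X,\eta)=\int\nabla f\cdot\nabla\psi+o(1)\|X\|\,\mathcal N^{1/2}. \tag{B8}$$

Since $f$ is harmonic in $R+B_{r_0}$, the norm of $\nabla f$ on the union of the discs $R+B_{\sqrt\delta}$ is at most $C\sqrt\delta\,\|X\|$. These discs may therefore be removed from the integral in (B8).

**5. Identification of the defect energy.** Off the lattice, $\psi_X=f+\mathrm{Im}\,P$ and $\Delta\psi_X=\Delta f$. Hence (B7) gives

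$$\mathcal Q_0-\|\nabla f\|_{L^2}^2=-\int\mathrm{Im}\,P\;\Delta f+2\pi b\sum_R(\mathrm{Im}\,X_R)^2 .$$

Differentiate the representation $f(z')=\frac1{2\pi}\int\log|z-z'|\,\Delta f$ at $z'=R$ in the direction $-iX_R$. This gives

$$\int\mathrm{Im}\Big(\frac{X_R}{z-R}\Big)\Delta f=2\pi\,\mathrm{Re}\,[X_RG'(R)] .$$

By (A1),

$$G'(R)=-\lambda d_RX_R+\sum_{R'\ne R}\frac{d_{R'}X_{R'}}{(R-R')^2}.$$

Comparing with Eq. (7), we find

$$\mathcal Q_0(X)-\|\nabla f\|_{L^2}^2=\mathcal W(X). \tag{B9}$$

**6. Conclusion.** Add the two inequalities in (B2) with weights $s$ and $1-s$, where $0<s<1/2$, and sum over the cells. Use (B6) and (B8), and complete the square in $\nabla\psi$. With (B9) this gives

$$\begin{aligned}\mathcal Q(\varphi)&\ge\mathcal Q_0(X)-\frac{\|\nabla f\|_{L^2}^2}{1-s}+cs\,\mathcal N-o(1)\big(\|X\|^2+\mathcal N\big)\\&\ge\mathcal W(X)-Cs\|X\|^2+cs\,\mathcal N-o(1)\big(\|X\|^2+\mathcal N\big).\end{aligned}$$

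If $\mathcal W\ge c\|X\|^2$, choose first $s$ and then $\delta$ small. We obtain

$$\mathcal Q(\varphi)\ge c'\big(\|X\|^2+\mathcal N\big)\quad\text{with } c'>0. \tag{B10}$$

By density, $\mathcal Q\ge0$ on $H^1(\mathbb R^2)$.

For a perturbation $\varphi$ on a commensurate periodic box, apply (B10) to $\chi(z/T)\varphi(z)$, divide by $T^2$, and let $T\to\infty$ at fixed $\delta$. Both sides are sums of local quadratic expressions, so (B10) holds on the box with the same constant. If $\mathcal Q(\varphi)=0$ there, then $X_R$ is a real constant and $\eta\in\mathbb R\,iA$. This proves stability.

Conversely, suppose $\mathcal W(X)<0$. Take a smooth, compactly supported $\psi$ with $\nabla\psi$ close to $-\nabla f$ in $L^2$. Since $\mathcal Q(iA\psi)=\int\rho^2|\nabla\psi|^2$, steps 3 to 5 give

$$\mathcal Q(\varphi_X+iA\psi)\ \longrightarrow\ \mathcal W(X)+\|\nabla f+\nabla\psi\|^2_{L^2}<0 .$$

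This proves instability. ∎

## Appendix C: Lattice sum

Here we prove the relations (9). For the square lattice, $F$ is a multiplier considered by Calderón and Zygmund, and the norm of the corresponding operator is due to Muckenhoupt (see Ref. [17]). We need the disc containing the values of $F$ for an arbitrary rectangular lattice.

Write $p=p_1+ip_2$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$. The reciprocal lattice $\Gamma$ is generated by $\gamma_1=2\pi/\ell$ and $\gamma_2=2\pi i/h$.

**1. Two values of $F$.** For $p_2\notin(2\pi/h)\mathbb Z$, sum the series over $m$ first. By Poisson summation the column sums decay exponentially in $|j|$, locally uniformly in $p_2$. The iterated sum is therefore continuous and represents $F$.

Expanding $\Phi=\sum_j\sum_m(-1)^m/(z-R)$ at $0$ and comparing with (A1) gives $F(\gamma_2/2)=\lambda=\frac12\wp(\ell/2)$. Exchanging rows and columns gives $F(\gamma_1/2)=\frac12\wp(ih/2)$. The classical identity [18]

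$$\wp(\ell/2)-\wp(ih/2)=(\pi/\ell)^2\,\theta_3^4(e^{-\pi h/\ell})$$

then yields $\sigma(\gamma_1/2)=b_*$.

**2. Factorization.** Let $\Gamma'$ be a rectangular lattice with side lengths $L_1,L_2$ and cell area $|\Gamma'|$. Let $k_t^L$ be the heat kernel on a circle of length $L$, and define

$$Z_{\Gamma'}(p)=-2\pi(\partial_1-i\partial_2)\int_0^\infty\Big[k_t^{L_1}(p_1)\,k_t^{L_2}(p_2)-\frac1{|\Gamma'|}\Big]dt. \tag{C1}$$

The integral is the periodic Green function. Thus $Z_{\Gamma'}$ is odd and periodic, and it differs from $1/p$ by a smooth function near $0$. Its $\bar\partial$ derivative consists of point masses $\pi$ on $\Gamma'$ and the constant $-\pi/|\Gamma'|$. These properties determine $Z_{\Gamma'}$ uniquely. By oddness it vanishes at half periods.

Take $\Gamma_1=\gamma_1\mathbb Z+2\gamma_2\mathbb Z$ and $\Gamma_2=2\gamma_1\mathbb Z+\gamma_2\mathbb Z$, and put

$$u_1=Z_{\Gamma_1}(p),\quad v_1=Z_{\Gamma_1}(p+\gamma_2),\quad u_2=Z_{\Gamma_2}(p),\quad v_2=-Z_{\Gamma_2}(p+\gamma_1).$$

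Uniqueness gives

$$Z_\Gamma=u_1+v_1=u_2-v_2. \tag{C2}$$

The products $u_1v_1$ and $-u_2v_2$ are $\Gamma$-periodic. They are bounded, because each pole of one factor meets a zero of the other. By (C2), both have $\bar\partial$ derivative $-\pi Z_\Gamma/(2|\Gamma|)$. This holds across $\Gamma$ as well, since the products are bounded.

On the other hand, $\bar\partial F$ is odd and $\bar\partial^2F=-\frac14\sum_{R\ne0}e^{ip\cdot R}$. Poisson summation and uniqueness give $\bar\partial F=-|\Gamma|Z_\Gamma/(4\pi)$.

With $\kappa=|\Gamma|^2/(2\pi^2)$, the functions $F-\kappa u_1v_1$ and $F+\kappa u_2v_2$ are therefore holomorphic and periodic, hence constant. Evaluating them at $\gamma_1/2$ and $\gamma_2/2$, respectively, we obtain

$$b_*-\sigma=\kappa\,u_1v_1,\qquad \sigma=\kappa\,u_2v_2. \tag{C3}$$

In particular, $\sigma$ is bounded, and continuous off $\Gamma$.

**3. The disc inequality.** We have $\sigma(-p)=\sigma(p)$ and $\sigma(\bar p)=\overline{\sigma(p)}$. It is thus enough to consider $0<p_1<\pi/\ell$ and $0<p_2<\pi/h$.

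The kernel $k_t^L$ is positive, even, and strictly decreasing on $(0,L/2)$, as follows from Jacobi's triple product. By (C1), $u_1$ and $u_2$ lie in the open fourth quadrant, while $v_1$ and $v_2$ lie in the open first quadrant. Equation (C2) says $u_2=u_1+v_1+v_2$. So $u_2$ lies above and to the right of $u_1$, and

$$\arg u_2>\arg u_1. \tag{C4}$$

Next, write $R=R_1+iR_2$ and use $|R|^{-4}=\int_0^\infty te^{-t|R|^2}dt$. This gives

$$\mathrm{Im}\,F=2\int_0^\infty t\Big(\sum_{R_1\in\ell\mathbb Z}R_1\sin(p_1R_1)e^{-tR_1^2}\Big)\Big(\sum_{R_2\in h\mathbb Z}R_2\sin(p_2R_2)e^{-tR_2^2}\Big)dt\ \ge0 .$$

Each bracket is positive, being a positive multiple of minus the derivative of a periodic heat kernel. To justify the interchange, truncate the integral at a small $t>0$; the Fourier coefficients converge in the square-sum norm as the truncation is removed.

Thus $\arg\sigma\le0\le\arg(b_*-\sigma)$. By (C3) and (C4),

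$$0\le\arg(b_*-\sigma)-\arg\sigma=(\arg v_1-\arg v_2)-(\arg u_2-\arg u_1)<\frac\pi2 .$$

Hence $\mathrm{Re}\,[\bar\sigma(b_*-\sigma)]\ge0$, which is $\alpha^2+\beta^2\le b_*\alpha$.

**4. The lower bound on $\alpha$.** In the same rectangle, (C3) gives

$$\alpha=\kappa\big(\mathrm{Re}\,u_2\,\mathrm{Re}\,v_2+|\mathrm{Im}\,u_2|\,\mathrm{Im}\,v_2\big).$$

In (C1), all times contribute with the same sign to each component. Keep only a fixed interval of large times, on which the derivative of the heat kernel is dominated by its first Fourier mode. This gives

$$\mathrm{Re}\,u_2,\ \mathrm{Re}\,v_2\ge c\sin(\ell p_1/2),\qquad |\mathrm{Im}\,u_2|,\ \mathrm{Im}\,v_2\ge c\sin(hp_2).$$

Therefore $\alpha\ge c\,[\sin^2(\ell p_1/2)+\sin^2(hp_2)]$. On the closed rectangle this bound vanishes only at $p_0$, where it is quadratic, and at $0$. Near $0$ we have $u_2=1/p+O(|p|)$ and $v_2=O(|p|)$, so

$$\alpha=\kappa\,\frac{p_1\,\mathrm{Re}\,v_2+p_2\,\mathrm{Im}\,v_2}{|p|^2}+O(|p|^2)\ \ge c .$$

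It follows that $\alpha\ge c|p-p_0|^2$ throughout the rectangle. This completes the proof of (9). ∎

## References

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[2] W. Eckhaus, *Studies in Non-Linear Stability Theory* (Springer, 1965).

[3] B. Kaoui, A. Guckenberger, A. Krekhov, F. Ziebert and W. Zimmermann, New J. Phys. **17**, 103015 (2015); arXiv:1503.04234.

[4] B. A. Glatz *et al.*, Soft Matter **11**, 3332 (2015).

[5] R. Aichele, B. Kaoui, F. Ziebert and W. Zimmermann, *Branched wrinkles in inhomogeneous film-on-substrate systems*, preprint (2017).

[6] F. Bethuel, H. Brezis and F. Hélein, Calc. Var. PDE **1**, 123 (1993); *Ginzburg–Landau Vortices* (Birkhäuser, 1994).

[7] F.-H. Lin, Ann. Inst. H. Poincaré Anal. Non Linéaire **12**, 599 (1995); M. del Pino, M. Kowalczyk and M. Musso, J. Funct. Anal. **239**, 497 (2006).

[8] S. Serfaty, Arch. Ration. Mech. Anal. **149**, 329 (1999); A. Contreras and S. Serfaty, Indiana Univ. Math. J. **61**, 1737 (2012).

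[9] S. Serfaty, Indiana Univ. Math. J. **54**, 199 (2005).

[10] V. K. Tkachenko, Sov. Phys. JETP **23**, 1049 (1966).

[11] I. M. Sigal and T. Tzaneteas, *On stability of Abrikosov vortex lattices*, arXiv:1308.5446.

[12] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981), Ch. 5.

[13] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).

[14] H. Brezis, F. Merle and T. Rivière, Arch. Ration. Mech. Anal. **126**, 35 (1994).

[15] P. Mironescu, C. R. Acad. Sci. Paris Sér. I **323**, 593 (1996).

[16] M. del Pino, P. Felmer and M. Kowalczyk, Int. Math. Res. Not. **2004**, 1511. For related coercivity estimates that include the phase mode, see P. Gravejat, E. Pacherie and D. Smets, arXiv:2106.02511.

[17] *A hyperbolic kernel, the lemniscatic period, and its modular avatars*, arXiv:2612.43817.

[18] *NIST Digital Library of Mathematical Functions*, §§20.7 and 23.6.
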